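# Variable Independence in Linear Real Arithmetic: A Three-Point Criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

A formula is decomposable with respect to a partition of its variables if it can be rewritten so that no atom mixes variables from different blocks. Mayorov proved that deciding this for quantifier-free linear real arithmetic is coNP-complete. Bergsträßer, Ganardi, Lin and Zetzsche found a second proof, based on eliminating Ramsey quantifiers. We give a short and elementary proof. A formula fails to be decomposable exactly when there are three points, forming a right triangle, at which its atoms have a certain pattern of signs. One direction follows from the pigeonhole principle, and the other from the connectedness of a line segment. The same argument yields decompositions in exponential time for arbitrary partitions.

## 1 Introduction

A constraint database stores a possibly infinite relation as a formula that defines it. The cost of querying such a relation grows quickly with the number of variables that have to be handled together. It is therefore useful to know when the variables fall into groups that can be processed separately [3].

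### 1.1 Variable independence

Let $\Pi$ be a partition of the free variables of a formula $\varphi$. We call $\varphi$ *$\Pi$-decomposable* if it is equivalent to a Boolean combination of formulas, each of which takes its free variables from a single block. Two variables are *independent* if $\varphi$ is decomposable for some partition that separates them. Decomposability for the partition into singletons is called *monadic decomposability*.

**Example 1.1.** Over the reals, $\varphi_1 := x>y$ is not monadically decomposable. The formula $\varphi_2 := x+y\neq 0\vee x-y\neq 0$, adapted from [10], is monadically decomposable, because it is equivalent to $x\ne0\vee y\ne0$. So an atom that mixes two variables need not make them dependent.

### 1.2 History

Chomicki, Goldin, Kuper and Toman [3] used computational geometry to decide variable independence for linear constraints. Libkin [9] gave a general method based on a finite-index criterion: for each block $X$, assigning values to $X$ must leave only finitely many different relations on the other variables. Veanes et al. [12] studied monadic decomposition in SMT. For quantifier-free Presburger arithmetic, Hague et al. [7] proved coNP-completeness, and Ganardi and Ricros [6] recently studied the size of decompositions.

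For linear real arithmetic (LRA), Bergsträßer and Ganardi [1] obtained a PSPACE bound, and Mayorov [10] proved coNP-completeness. Bergsträßer, Ganardi, Lin and Zetzsche [2] derived coNP-completeness of monadic decomposability from a general theorem on Ramsey quantifiers, which also covers integer and mixed arithmetic.

### 1.3 Motivation

Both proofs of the coNP bound go through substantial intermediate results.

The proof in [10] reduces to two blocks using a theorem of Cosmadakis, Kuper and Libkin [5]. It then builds a recursive covering algorithm, proves it correct, extracts certificates of exponential size, and compresses them.

The proof in [2] is the simplest earlier one known to us. It uses the finite-index criterion to turn non-decomposability into the existence of an infinite clique in an existentially defined graph. A first theorem removes the existential quantifiers under the Ramsey quantifier. A second, based on Ramsey's theorem and an analysis of convergent and unbounded sequences, shows that cliques can be found inside sequences of the form $a-\frac1k d_c+k\,d_\infty$.

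Our aim is a certificate that can be written down directly and justified from first principles.

### 1.4 Contributions

We give a new proof of the main theorem of [10].

**Theorem 1.2.** *Deciding whether a given quantifier-free LRA formula is $\Pi$-decomposable for a given partition $\Pi$ is coNP-complete. This remains true for partitions with two blocks, and for monadic decomposability. Deciding whether two given variables are independent is in $\mathrm{NP}^{\mathrm{NP}}$.*

The upper bound rests on one definition and two short lemmas (Definition 3.1 and Lemmas 3.3 and 3.4). These handle any number of blocks at once and use no Ramsey theory. The only nontrivial result we import is that linear programming is in P. The lemmas also give the following theorem, which is proved in [10] for two blocks.

**Theorem 1.3.** *Given a quantifier-free LRA formula and any partition $\Pi$, one can in exponential time compute a $\Pi$-decomposition or report that none exists.*

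Several ingredients have precedents. Mayorov's certificates also consist of two adjacent sign classes on which $\varphi$ differs, and he also projects the solution spaces of equalities onto blocks. Our Lemma 3.3 plays the role of his Overspilling Theorem, and its last step is the easy half of the finite-index criterion. Our cells resemble those of a single projection step in cylindrical decomposition [4]. The hardness reduction is that of [7, 10]. What we add is the three-point form of the certificate and the direct proof of its completeness.

### 1.5 Organization

Section 2 fixes notation. Section 3 proves the criterion and the upper bounds, Section 4 proves hardness, and Section 5 concludes.

## 2 Preliminaries

### 2.1 Definitions and notation

We work over $(\mathbb R,+,-,0,1,=,<)$ and allow rational coefficients written in binary. The corresponding structure on $\mathbb Q$ is elementarily equivalent, so the results hold there too.

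Fix a quantifier-free formula $\varphi$ with $n$ variables, and a partition $\Pi$ of these variables. Write the atoms of $\varphi$ as comparisons of affine functions $f_1,\dots,f_m$ with zero, and regard $\varphi$ as a map $\mathbb R^n\to\{0,1\}$. The *sign vector* of a point $z$ is
$$\sigma(z):=(\operatorname{sgn}f_1(z),\dots,\operatorname{sgn}f_m(z))\in\{-,0,+\}^m .$$
The value $\varphi(z)$ depends only on $\sigma(z)$ and can be computed from it in polynomial time.

When a block $X\in\Pi$ is under discussion, we write points as $(x,y)$. Here $x\in\mathbb R^X$, and $y$ collects the coordinates of all other blocks.

### 2.2 Linear programming

**Fact 2.1** ([8, 11]). *Given a system of linear equations and strict linear inequalities with rational coefficients, one can decide in polynomial time whether it has a real solution, and if so find a rational one.*

To reduce this to ordinary linear programming, replace each $g>0$ by $g\ge\delta$, add $\delta\le1$, and test whether the maximum of $\delta$ is positive.

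## 3 Upper bounds

We define the certificate in Section 3.1, and prove it sound and complete in Sections 3.2 and 3.3. The algorithms follow in Sections 3.4 and 3.5.

### 3.1 Proving non-decomposability

The obstruction to decomposing $x>y$ is that its truth value changes when we step off the diagonal in the $x$-direction. The following definition describes this situation in any dimension.

**Definition 3.1 (Critical triangle).** A *critical triangle* for a block $X\in\Pi$ consists of points
$$p=(x,y),\qquad q=(x',y'),\qquad r=(x',y)$$
such that $\varphi(p)\neq\varphi(r)$ and every $i\in\{1,\dots,m\}$ satisfies one of two conditions:

- **(T1)** $f_i(p)=f_i(q)=0$;
- **(T2)** $f_i(p)$, $f_i(q)$, $f_i(r)$ are all positive or all negative.

Geometrically, the zero set of each $f_i$ either contains the hypotenuse $pq$ or misses the triangle altogether.

**Example 3.2.** The points $p=(0,0)$, $q=(1,1)$, $r=(1,0)$ form a critical triangle for the formula $\varphi_1$ of Example 1.1.

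### 3.2 Soundness

**Lemma 3.3.** *If some block has a critical triangle, then $\varphi$ is not $\Pi$-decomposable.*

*Proof.* Let $p,q,r$ be a critical triangle for $X$. Put $x_t:=(1-t)x+tx'$ and $y_t:=(1-t)y+ty'$. For $0\le t\le s\le1$, we have the convex combination
$$(x_s,y_t)=(1-s)\,p+t\,q+(s-t)\,r .$$
In case (T1), the value of $f_i$ at this point is $(s-t)f_i(r)$. In case (T2), its sign is the common sign of $f_i$ at $p,q,r$. Hence $\sigma(x_s,y_t)$ equals $\sigma(p)$ if $s=t$, and equals $\sigma(r)$ if $s>t$. It follows that
$$\varphi(x_t,y_t)\neq\varphi(x_s,y_t)\qquad\text{whenever }0\le t<s\le1. \tag{1}$$

Suppose $\varphi$ has a $\Pi$-decomposition. Only finitely many of its constituent formulas have their free variables in $X$. By the pigeonhole principle, there are $t<s$ in $[0,1]$ such that $x_t$ and $x_s$ satisfy the same ones. The other constituents do not depend on $X$. So $\varphi(x_t,y_t)=\varphi(x_s,y_t)$, contradicting (1). ∎

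### 3.3 Completeness

For the converse, we cut each space $\mathbb R^X$ into finitely many convex pieces. For $I\subseteq\{1,\dots,m\}$, let
$$A_{X,I}:=\{x\in\mathbb R^X \mid \text{there is } y \text{ with } f_i(x,y)=0\text{ for all }i\in I\}.$$
Gaussian elimination of $y$ describes $A_{X,I}$ by at most $m$ equations $g(x)=0$, where each $g$ is affine with rational coefficients. Let $G_X$ be the finite set of all these functions $g$, over all $I$.

An *$X$-cell* is a nonempty set obtained by prescribing the sign of every function in $G_X$. The finitely many $X$-cells partition $\mathbb R^X$. Each is convex and is defined by a conjunction of atoms over $X$. By construction,
$$\text{an $X$-cell that meets } A_{X,I}\text{ is contained in }A_{X,I}. \tag{2}$$

**Lemma 3.4.** *Let $C$ be an $X$-cell. If $\varphi(\cdot,y)$ is not constant on $C$ for some $y$, then $X$ has a critical triangle.*

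*Proof.* Since $C$ is convex, it contains a closed segment on which $\varphi(\cdot,y)$ is not constant. A segment is connected, so the restriction of $\varphi(\cdot,y)$ to it fails to be locally constant at some point $a$. Hence, for one of the two endpoints $b$ of the segment,
$$\varphi(a+\varepsilon(b-a),\,y)\neq\varphi(a,y)\quad\text{for arbitrarily small }\varepsilon>0. \tag{3}$$

Put $p:=(a,y)$ and $I:=\{i\mid f_i(p)=0\}$. Then $a\in A_{X,I}$, so $b\in A_{X,I}$ by (2). Choose $c$ with $f_i(b,c)=0$ for all $i\in I$, and define
$$q:=\big(a+\varepsilon(b-a),\ y+\varepsilon(c-y)\big),\qquad r:=\big(a+\varepsilon(b-a),\ y\big).$$

If $i\in I$, then $f_i$ vanishes at $p$ and at $(b,c)$. It therefore vanishes at $q$, which lies on the line through them, and (T1) holds. If $i\notin I$, then $f_i(p)\ne0$, so (T2) holds for all sufficiently small $\varepsilon$ by continuity. By (3), we can choose such an $\varepsilon$ with $\varphi(r)\neq\varphi(p)$. ∎

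Call a product $\prod_{X\in\Pi}C_X$ a *box* if each $C_X$ is an $X$-cell.

**Theorem 3.5 (Three-point criterion).** *The following are equivalent.*

*(a) $\varphi$ is $\Pi$-decomposable.*

*(b) No block has a critical triangle.*

*(c) $\varphi$ is constant on every box.*

*Proof.* Lemma 3.3 shows that (a) implies (b).

Assume (b). We can pass between any two points of a box by changing the coordinates of one block at a time, staying inside the box. By Lemma 3.4, no such step changes the value of $\varphi$. This gives (c).

Assume (c). Then $\varphi$ is equivalent to the disjunction of the finitely many boxes on which it is true. Each box is a conjunction of atoms over single blocks, so (a) holds. ∎

**Example 3.6.** For the formula $\varphi_2$ of Example 1.1, the set $A_{\{x\},I}$ is $\{0\}$ if $I=\{1,2\}$ and is $\mathbb R$ otherwise. The cells are $x<0$, $x=0$ and $x>0$, and likewise for $y$. The formula is false on the box $\{(0,0)\}$ and true on the other eight.

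### 3.4 The coNP upper bound

**Corollary 3.7.** *$\Pi$-decomposability is in coNP, and variable independence is in $\mathrm{NP}^{\mathrm{NP}}$.*

*Proof.* By Theorem 3.5, it suffices to detect a critical triangle in NP. Guess a block $X$ and three sign vectors $\alpha,\beta,\gamma\in\{-,0,+\}^m$. Check that $\alpha$ and $\gamma$ give $\varphi$ different truth values, and that each $i$ satisfies $\alpha_i=\beta_i=0$ or $\alpha_i=\beta_i=\gamma_i$. Then use Fact 2.1 to check that the system
$$\sigma(x,y)=\alpha,\qquad \sigma(x',y')=\beta,\qquad \sigma(x',y)=\gamma$$
of $3m$ linear constraints in $2n$ unknowns is solvable. Some guess passes these checks exactly when a critical triangle exists.

For independence, guess a partition that separates the two variables, and ask an NP oracle whether it has a critical triangle. Accept if the answer is no. ∎

### 3.5 Exponential upper bound

This section is not needed for Theorem 1.2.

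*Proof of Theorem 1.3.* First decide decomposability by trying all guesses in the proof of Corollary 3.7. If $\varphi$ is decomposable, compute $G:=\bigcup_{X\in\Pi}G_X$. This set consists of $N\le nm2^m$ functions, each of polynomial bit size. Viewing them as functions on $\mathbb R^n$, the boxes are exactly their nonempty sign classes.

We bound the number of these classes in the standard way. Let $h(k,d)$ be the largest number of nonempty sign classes of $k$ affine functions on $\mathbb R^d$, so that $h(0,d)=h(k,0)=1$. Adding a constant function splits no class. Adding a nonconstant function splits only classes that meet its zero hyperplane, each into at most three parts. Hence
$$h(k,d)\le h(k-1,d)+2h(k-1,d-1),$$
and induction gives $h(k,d)\le(2k+1)^d$.

Now list the boxes by adding the functions of $G$ one at a time, discarding empty classes with Fact 2.1. The list never has more than $(2N+1)^n$ entries, so this takes exponential time. Evaluate $\varphi$ at one rational point of each box, and output the disjunction of the boxes where it is true. By Theorem 3.5, this is a $\Pi$-decomposition. ∎

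## 4 Lower bounds

**Proposition 4.1.** *$\Pi$-decomposability is coNP-hard, both for partitions with two blocks and for partitions into singletons. Variable independence is coNP-hard as well.*

*Proof.* We reduce from propositional unsatisfiability, following [7, 10]. Given a propositional formula $\psi$ with $k$ variables, replace its $j$-th variable by the atom $u_j>0$ to obtain $\psi'(u)$. Set
$$\varphi(u,v,w):=\psi'(u)\wedge v=w .$$
Let $\Pi$ be any partition that separates $v$ from $w$.

If $\psi$ is unsatisfiable, then $\varphi$ is equivalent to $\bot$ and is $\Pi$-decomposable. Otherwise, some $u^*\in\{-1,1\}^k$ satisfies $\psi'$. Consider
$$p=(u^*,0,0),\qquad q=(u^*,1,1),\qquad r=(u^*,1,0).$$
The function $v-w$ satisfies (T1), each $u_j$ satisfies (T2), and $\varphi(p)\ne\varphi(r)$. So these points form a critical triangle for the block of $v$, and Lemma 3.3 shows that $\varphi$ is not $\Pi$-decomposable.

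This holds for every $\Pi$ that separates $v$ from $w$, so all three claims follow. ∎

Corollary 3.7 and Proposition 4.1 together prove Theorem 1.2.

## 5 Conclusions and future work

Over linear real arithmetic, every failure of decomposability is witnessed by three points. When no witness exists, the formula is a union of boxes that depend only on its atoms and on the partition.

The proof uses both the linearity of the atoms and the connectedness of real segments. It therefore does not recover the results of [2] for integer and mixed arithmetic, and we would like to know whether an equally direct criterion exists there. We also leave open the gap between the coNP lower bound and the $\mathrm{NP}^{\mathrm{NP}}$ upper bound for variable independence, a question raised in [10].

## References

[1] P. Bergsträßer and M. Ganardi. Revisiting membership problems in subclasses of rational relations. *LICS*, 2023. arXiv:2304.11034.

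[2] P. Bergsträßer, M. Ganardi, A. W. Lin and G. Zetzsche. Ramsey quantifiers in linear arithmetics. *Proc. ACM Program. Lang.* 8 (POPL), 2024. arXiv:2311.04031.

[3] J. Chomicki, D. Goldin, G. Kuper and D. Toman. Variable independence in constraint databases. *IEEE Trans. Knowl. Data Eng.* 15(6):1422–1436, 2003.

[4] G. E. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. *Automata Theory and Formal Languages*, LNCS 33, 1975.

[5] S. Cosmadakis, G. Kuper and L. Libkin. On the orthographic dimension of definable sets. *Inf. Process. Lett.* 79(3), 2001.

[6] M. Ganardi and M. Ricros. Constructing small monadic decompositions in Presburger arithmetic. *LICS*, 2026.

[7] M. Hague, A. W. Lin, P. Rümmer and Z. Wu. Monadic decomposition in integer linear arithmetic. *IJCAR*, 2020. arXiv:2004.12371.

[8] L. G. Khachiyan. A polynomial algorithm in linear programming. *Dokl. Akad. Nauk SSSR* 244, 1979.

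[9] L. Libkin. Variable independence for first-order definable constraints. *ACM Trans. Comput. Log.* 4(4), 2003.

[10] A. Mayorov. *Variable Independence in Linear Real Arithmetic.* Bachelor thesis, RPTU Kaiserslautern-Landau, 2023. arXiv:2307.09499.

[11] A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.

[12] M. Veanes, N. Bjørner, L. Nachmanson and S. Bereg. Monadic decomposition. *J. ACM* 64(2), Article 14, 2017.
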